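\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\pparagraph}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\defn}{\textbf}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}

\title{One Round of Interviews in Matching Markets with Arbitrary Public Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In many matching markets, agents learn their preferences through interviews that are all scheduled in advance. Ashlagi, Chen, Roghani and Saberi (2025) showed that $O(\log^3 n)$ such interviews per agent lead to a stable matching when the agents are divided into tiers. For general public values, their algorithm chooses each interview after seeing the earlier outcomes. We prove that this adaptivity is unnecessary. For arbitrary public values, and bounded symmetric noise whose density is bounded above and below, one round of $O(\log^3 n)$ interviews per agent gives an interim stable matching with high probability.

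We also prove a lower bound that applies to every schedule. There is a market in which $\frac13 n\ln^2 n$ interviews fixed in advance fail with high probability, although $2n$ adaptive interviews suffice in expectation.

Both proofs adapt the race between competing events that Potukuchi and Singh (2024) used to locate the threshold for perfect stable matchings.
\end{abstract}

\maketitle

\section{Introduction}

A matching between two sides of a market is \defn{stable} if no two agents would rather have each other than their assigned partners. The algorithm of Gale and Shapley~\cite{GS} computes one from ranked lists. In labor markets such as the residency match, however, the lists must first be learned through interviews. Interviews are expensive, and they are usually arranged before any of their outcomes is known.

Ashlagi, Chen, Roghani and Saberi~\cite{ACRS} studied this as an algorithmic problem. Each agent has a public value, and an interview reveals a private correction to that value on both sides. They gave an adaptive algorithm with $O(\log^2 n)$ interviews per agent for general public values. They also gave a one-round algorithm with $O(\log^3 n)$ interviews per agent for \defn{tiered} markets, where two public values on the same side are either equal or too far apart for an interview to change their order.

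\subsection{Our Results}
We address the question left between these two algorithms.

\begin{center}
\fbox{\parbox{0.9\linewidth}{\emph{Does one round of polylogarithmically many interviews per agent suffice for all public values, and how many interviews are necessary?}}}
\end{center}

Our main result answers the first part.

\begin{theorem*}[Informal]
For any public values, there is a one-round schedule with $O(\log^3 n)$ interviews per agent after which a stable matching exists with high probability.
\end{theorem*}

To our knowledge, no polylogarithmic one-round bound was known for general public values. The new difficulty is that values can decline gradually, so that agents are neither interchangeable nor strictly ranked.

We then show that one round has a price.

\begin{theorem*}[Informal]
In some markets, every one-round schedule needs $\Omega(\log^2 n)$ interviews per agent on average.
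\end{theorem*}

A barrier of this order was known for interviews produced by random signals~\cite{AASY}. Ours holds however the schedule is designed. The two theorems determine the worst case up to a factor of $\log n$, and we do not close that gap.

\subsection{Background on Short Lists}
An interview schedule limits the length of every preference list, and short lists can leave agents unmatched. In a balanced market with uniformly random lists of length $d$, Kanoria, Min and Qian~\cite{KMQ} showed that a perfect stable matching appears when $d$ has order $\ln^2 n$. Potukuchi and Singh~\cite{PS} identified $\ln^2 n$ as a sharp threshold and extended it to unbalanced markets.

The argument of~\cite{PS} treats deferred acceptance as a race between two events: every receiver getting a proposal, and some proposer running out of options. It decides the race with a probability game on rejection chains, whose odds come from a comparison with balls in bins. That paper does not consider interviews or public values.

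\subsection{Model and Formal Statement of Results}
We use the model of~\cite{ACRS}, with an added condition on the noise. There are at most $n$ applicants and at most $n$ positions. Applicant $i$ has a \defn{public value} $u_i$ and position $j$ has a public value $v_j$. These are arbitrary real numbers. The utility of $i$ for $j$ is $v_j+X_{ij}$, and the utility of $j$ for $i$ is $u_i+Y_{ij}$. Being unmatched has utility $-\infty$.

The \defn{noise} variables $X_{ij},Y_{ij}$ are independent with a common density $f$ and distribution function $F$. We assume that $f$ is symmetric about $0$, vanishes outside $[-1,1]$, and satisfies
\[
1/B\le f\le B\quad\text{on }[-1,1]
\]
for a constant $B\ge2$. Uniform noise is the basic example.

A \defn{schedule} is a set $H$ of applicant--position pairs, chosen knowing only the public values. The pairs in $H$ interview and learn their utilities for each other. An agent's \defn{interim utility} for a potential partner is the true utility if they interviewed, and the partner's public value otherwise. A matching is \defn{interim stable} if it uses only pairs of $H$ and no pair, \emph{whether or not it interviewed}, strictly prefers each other to their partners under the interim utilities.

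\begin{theorem}\label{thm:upper}
There is a constant $C=C(B)$ such that, for all large $n$ and all public values, some schedule gives each agent at most $C\ln^3 n$ interviews and admits an interim stable matching with probability $1-O(n^{-2})$.
\end{theorem}

The schedule is explicit, and one run of deferred acceptance with truncated lists finds the matching. The constant $C$ is large and we have not optimized it.

\begin{theorem}\label{thm:lower}
Consider $n$ applicants with $u_i=0$ and $n$ positions with $v_j=-3j$. Under any schedule with $|H|\le\frac13 n\ln^2 n$, an interim stable matching exists with probability $o(1)$.
\end{theorem}

\pparagraph{The value of adaptivity.}
In the market of Theorem~\ref{thm:lower}, let the positions act in order. Each interviews untaken applicants until she sees positive noise or runs out of them, and then takes the best. The outcome is interim stable and uses at most $2n$ interviews in expectation. So insisting on one round can cost a factor of order $\log^2 n$.

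\subsection{Technical Contributions}
First, we cut an arbitrary market into segments of length $\Theta(\log^2 n)$. Each cut lies either at a drop of order $1/\log n$ in the values of one side, or at the end of a stretch where both sides are almost flat. A drop this small already lets one side choose from a surplus of the other. Carrying a surplus forward is in the spirit of the tiered algorithm of~\cite{ACRS}, and the use of small value gaps is related to~\cite{AC}.

Second, at a flat stretch we close the market, with no surplus on either side. Here we use the race of~\cite{PS}. Its uniform balls-in-bins comparison is unavailable, because more valuable agents from earlier segments are still competing. We replace it with a one-sided comparison: up to a constant factor, a proposal is no more likely to reach a worse position than a better one.

Finally, the lower bound shows that no schedule can escape the two competing events. A position needs many candidates in order to like one, but a position with many candidates rarely picks any given one.

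\subsection{Additional Related Work}
Interviews in two-sided markets were studied by Lee and Schwarz~\cite{LS} and by Rastegari, Condon, Immorlica and Leyton-Brown~\cite{RCIL}. Allman, Ashlagi, Saberi and Yu~\cite{AASY} analyze schedules generated by signals. Babaioff, Gil and Romm~\cite{BGR} give adaptive algorithms with about two interviews per agent when the agents are ex ante interchangeable. Agarwal and Cole~\cite{AC} study short lists with public and private values when the private values are known from the start.

The comparison of proposals with coupon collecting goes back to Wilson~\cite{Wilson}. Isolating one agent in order to study that agent's stable partners is also standard~\cite{KMP,IM,AKL}. One step below uses a simple form of Pittel's observation~\cite{Pittel} that the two sides of a random market cannot both do very well.

\subsection{Organization}
Section~\ref{sec:prelim} defines the schedule and the probability game. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Two claims are proved in the appendix.

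\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large in terms of $B$, and intervals such as $(a,b]$ consist of integers. Ties between interviewed partners have probability zero, and we ignore them.

\pparagraph{Deferred acceptance.}
In applicant-proposing deferred acceptance (DA), an unmatched applicant proposes to his favorite position among those he finds acceptable and has not yet tried. Each position holds her best acceptable proposal so far and rejects the rest.

\begin{theorem}[\cite{GS,GI}]\label{thm:facts}
Consider any two-sided market with strict preferences and any set of acceptable pairs.
\begin{enumerate}
\item Each side has an \defn{optimal} stable matching, which all its agents weakly prefer to every stable matching. DA outputs the one for the proposing side, whatever the order of proposals.
\item All stable matchings leave the same agents unmatched.
\end{enumerate}
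\end{theorem}

\pparagraph{Parameters.}
Set
\[
\kappa=2\lceil200B^2\rceil,\qquad K=\kappa+5,\qquad \delta=\frac1{18B^3(\kappa+1)^4\ln n},
\]
\[
s=\left\lceil\frac{8B\ln n}{\delta}\right\rceil,\qquad \ell=\lceil64K^2\ln n\rceil+1,\qquad \eta=1-F(1-\delta).
\]
Thus $s=\Theta(\log^2 n)$ and $\ell=\Theta(\log n)$. Since $\eta\ge\delta/B$ and $s\le 9B\ln n/\delta$, we have
\begin{equation}\label{eq:params}
\eta s\ge8\ln n\qquad\text{and}\qquad B^2(\kappa+1)^4\delta^2s\le\tfrac12 .
\end{equation}

\pparagraph{Padding.}
Number each side in nonincreasing order of public value. Extend both sides with dummy agents of one common value, more than $2$ below every real value, and simulate the noise on pairs involving them.

Every agent prefers any real partner to any dummy. Hence deleting the dummies from an interim stable matching leaves an interim stable matching of the real market. From now on we work in the padded market.

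\pparagraph{Cuts.}
Let $z_0=0$. Given $z_{t-1}$, inspect in order the $\kappa$ indices
\[
y=z_{t-1}+3s,\ z_{t-1}+4s,\ \dots,\ z_{t-1}+(\kappa+2)s .
\]
At the first $y$ with $v_y-v_{y+s}\ge\delta$ or $u_y-u_{y+s}\ge\delta$, set $z_t=y$. This is a \defn{position cut} if the first inequality holds, and an \defn{applicant cut} otherwise.

If there is no such $y$, set $z_t=z_{t-1}+(\kappa+3)s$ and call it a \defn{closed cut}. At a closed cut $z$,
\begin{equation}\label{eq:flat}
u_{z-\kappa s}-u_z\le\kappa\delta\qquad\text{and}\qquad v_{z-\kappa s}-v_z\le\kappa\delta .
\end{equation}

Stop at the first closed cut $N\ge n$, and keep $N$ agents on each side. Since the dummies have equal values, $N\le2n$. \defn{Segment} $t$ is the interval $(z_{t-1},z_t]$. Its length is between $3s$ and $(\kappa+3)s$.

\pparagraph{The schedule.}
Each agent has a \defn{horizon}, which bounds the indices of the agents it interviews. For a position $j$ in segment $t$, look for the first of the cuts $z_t,\dots,z_{t+\ell}$ that is not an applicant cut.
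\begin{itemize}
\item If it is a position cut $z$, then $j$ has the \defn{drop horizon} $h'(j)=z+2s$.
\item If it is a closed cut $z$, then $j$ has the \defn{closed horizon} $h'(j)=z$.
\item If all $\ell+1$ are applicant cuts, then $j$ has the \defn{run horizon} $h'(j)=z_{t+\ell}$.
\end{itemize}
The horizon $h(i)$ of an applicant is defined in the same way with the two sides exchanged. The schedule is
\[
H=\{(i,j): j\le h(i)\text{ and } i\le h'(j)\}.
\]

\begin{observation}\label{obs:horizon}
The following hold, also with the sides exchanged.
\begin{enumerate}
\item Every horizon has the form $z_k$ or $z_k+2s$. It is at least the agent's index, and exceeds it by at most $(\ell+1)Ks$.
\item If $z$ is a closed cut, every agent of index at most $z$ has horizon at most $z$.
\item If $z$ is a position cut, every position of index at most $z$ has horizon at most $z+2s$. If a matching in $H$ matches all these positions, then at most $2s$ applicants of index at most $z$ are not matched to them.
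\end{enumerate}
\end{observation}

The last assertion holds because the $z$ positions use $z$ of the first $z+2s$ applicants. The others follow directly from the definitions.

\pparagraph{The truncated market.}
Give applicant $i$ the \defn{threshold} $v_{h(i)}$ and position $j$ the threshold $u_{h'(j)}$. Let $\T$ be the market whose acceptable pairs are the pairs of $H$ in which both utilities meet their thresholds. In a pair of $H$, nonnegative noise is enough to meet an agent's threshold.

\begin{lemma}\label{lem:perfect}
A perfect stable matching of $\T$ is interim stable.
\end{lemma}

\begin{proof}
Every agent's utility meets its threshold. If $(i,j)\notin H$, then $j>h(i)$ or $i>h'(j)$. In the first case $v_j\le v_{h(i)}$, so $i$ does not prefer $j$. The second case is symmetric. If $(i,j)\in H$ is not acceptable, one of the two values the other below its threshold. An acceptable pair does not block, by stability in $\T$.
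\end{proof}

A \defn{hole} is an agent left unmatched by the stable matchings of $\T$. A \defn{first hole} is a hole whose horizon is smallest among all holes.

For an agent $x$, let $\mu_x$ be the stable matching of $\T-x$ that is optimal for the side opposite to $x$. It is determined by $\mathcal F_x$, the noise on pairs not containing $x$. For each agent $y$ who interviews $x$, let $q_y$ be the probability, given $\mathcal F_x$, that the utility of $y$ for $x$ meets the threshold of $y$ and exceeds the utility of $y$ in $\mu_x$.

\begin{lemma}[Removal Lemma]\label{lem:removal}
If $x$ is a hole, then $\mu_x$ is the stable matching of $\T$ that is optimal for the side opposite to $x$. Moreover,
\[
\Pr(x\text{ is a hole}\mid\mathcal F_x)\le\exp\Big(-\tfrac12\sum_y q_y\Big).
\]
\end{lemma}

\begin{proof}
Suppose $x$ is a hole, and let $\mu$ be that optimal matching of $\T$. It is also stable in $\T-x$, so the opposite side weakly prefers $\mu_x$ to $\mu$. As $x$ is in no blocking pair for $\mu$, it is in none for $\mu_x$. Hence $\mu_x$ is stable in $\T$, and so equals $\mu$.

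Given $\mathcal F_x$, the pair $\{x,y\}$ blocks $\mu_x$ with probability at least $q_y/2$, since $x$ independently finds $y$ acceptable with probability at least $1/2$. These events are independent over $y$, and none occurs if $x$ is a hole.
\end{proof}

\subsection{A Probability Game}
We use a variant of the game in~\cite{PS}. It has finitely many rounds, each of which is a \defn{hit}, a \defn{miss}, or neutral.

\begin{lemma}\label{lem:game}
Suppose that in every round, given the past, $\Pr(\mathrm{hit})\le\pi\,\Pr(\mathrm{miss})$. Then the probability of at least $r$ hits and at most $b$ misses is at most $\binom{r+b}{r}\pi^r$.
\end{lemma}

\begin{proof}
Condition on the history up to the start or up to any non-neutral round. Summing the hypothesis over the later rounds shows that the next non-neutral round exists and is a hit with probability at most $\pi$. So any $r$ prescribed non-neutral rounds are all hits with probability at most $\pi^r$. The event in question requires $r$ hits among the first $r+b$ non-neutral rounds.
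\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We exclude a first hole separately for each kind of horizon.

\begin{proposition}\label{prop:drop}
An agent with a drop horizon is a first hole with probability at most $n^{-4}$.
\end{proposition}

\begin{proposition}\label{prop:run}
An agent with a run horizon is a first hole with probability at most $2n^{-4}$.
\end{proposition}

\begin{proposition}\label{prop:closed}
For each closed cut $z$, the probability that some first hole has horizon $z$ is $O(n^{-3})$.
\end{proposition}

These are proved in Sections~\ref{sec:drop}--\ref{sec:closed}. They imply the theorem as follows.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Observation~\ref{obs:horizon}(1), each $(i,j)\in H$ has $|i-j|\le(\ell+1)Ks$. So each agent has $O(\ell s)=O(\log^3 n)$ interviews. If there is a hole, there is a first hole. A union bound over the $2N$ agents and the at most $N$ closed cuts shows that this has probability $O(n^{-2})$. Otherwise DA finds a perfect stable matching of $\T$, and Lemma~\ref{lem:perfect} applies.
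\end{proof}

\subsection{High-Level Overview}

\pparagraph{Open cuts.}
A position above a position cut interviews more applicants than the positions of comparable value can absorb. The surplus applicants end up with noticeably worse positions, so some of them want her. An applicant, in turn, may be passed over in several consecutive segments. Each later segment gives him a constant chance of being chosen, so $\Theta(\log n)$ segments suffice.

\pparagraph{Closed cuts.}
At a closed cut, holes come in pairs. An unmatched position shows that the applicants never went far down their lists. Then few positions can have received an excellent proposal. An unmatched applicant, however, was an excellent candidate for $\Omega(\log n)$ positions, and each of them must have received an excellent proposal from someone else. The game shows that so few excellent proposals are unlikely to cover this particular set.

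\medskip
We use the following bounds on the noise, proved in the appendix. Define $\theta$ by $1-F(\theta)=1/(4K^2s)$, and let $r=\lceil4\ln n\rceil$. For a closed cut $z$, write $\Phi=(z-\kappa s,z]$. Split it into the half $\Phi^+$ with smaller indices and the half $\Phi^-$ with larger indices.

\begin{claim}\label{claim:bounds}
The following hold, with $z$ a closed cut in the last three parts.
\begin{enumerate}
\item Among any fixed set of at most $K^2s^2$ pairs, at least $s/2$ have $Y_{ij}>\theta$ with probability at most $e^{-s/12}$.
\item At least $s$ pairs in $\Phi\times\Phi$ have $\min(X_{ij},Y_{ij})>1-(\kappa+1)\delta$ with probability at most $e^{-s/6}$.
\item For a fixed applicant $i$, more than $0.6|\Phi^+|$ positions $j\in\Phi^+$ have $v_j+X_{ij}\ge v_z$ with probability at most $e^{-s}$.
\item For a fixed applicant $i$, fewer than $r$ positions $j\in\Phi^-$ have $X_{ij}\ge0$ and $Y_{ij}>1-\delta$ with probability at most $n^{-4}$.
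\end{enumerate}
\end{claim}

\subsection{Drop Horizons: Proof of Proposition~\ref{prop:drop}}\label{sec:drop}

\begin{proof}
By symmetry, consider a position $j\le z$ with horizon $z+2s$, where $z$ is a position cut. Let $\mathcal E$ be the event that $\mu_j$ matches every applicant of horizon less than $z+2s$. This event is determined by $\mathcal F_j$. By Lemma~\ref{lem:removal}, it holds if $j$ is a first hole.

Assume $\mathcal E$. At least $s$ of the first $z+2s$ applicants are not matched in $\mu_j$ to any of the first $z+s$ positions. Let $i$ be one of them.
\begin{itemize}
\item If $i$ is unmatched, then $h(i)\ge z+2s$. So $(i,j)\in H$ and $q_i\ge\frac12\ge\eta$.
\item If $i$ is matched to a position of index above $z+s$, then $h(i)>z+s$, so again $(i,j)\in H$. His utility is at most $v_{z+s}+1\le v_j+1-\delta$. He prefers $j$ whenever $X_{ij}>1-\delta$, so $q_i\ge\eta$.
\end{itemize}
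Lemma~\ref{lem:removal} and~\eqref{eq:params} now give the bound $e^{-\eta s/2}\le n^{-4}$.
\end{proof}

\subsection{Run Horizons: Proof of Proposition~\ref{prop:run}}

\begin{proof}
By symmetry, consider an applicant $i$ in segment $t$, where $z_t,\dots,z_{t+\ell}$ are all position cuts. His horizon is $z_{t+\ell}$. He interviews every position in the segments $k=t+1,\dots,t+\ell-1$. For each such $k$, consider the set of applicant--position pairs
\[
R_k=(z_{k-1},z_k+2s]\times(z_{k-1},z_k].
\]
It has at most $K^2s^2$ pairs, and none contains $i$.

Let $\mathcal E$ be the event that $\mu_i$ matches every position of index at most $z_{t+\ell-1}$. These positions have horizon less than $z_{t+\ell}$, so $\mathcal E$ holds if $i$ is a first hole. Let $\mathcal G$ be the event that each $R_k$ contains fewer than $s/2$ pairs with $Y>\theta$. Both events are determined by $\mathcal F_i$. By Claim~\ref{claim:bounds}(1), $\mathcal G$ fails with probability at most $\ell e^{-s/12}\le n^{-4}$.

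Assume $\mathcal E$ and $\mathcal G$. Segment $k$ has at least $3s$ positions, all matched in $\mu_i$ and all of horizon $z_k+2s$. By Observation~\ref{obs:horizon}(3), at most $2s$ of them have partners of index at most $z_{k-1}$. So at least $s$ are matched through pairs of $R_k$, and at least $s/2$ through pairs of $R_k$ with $Y\le\theta$.

The partner of such a position $j$ has public value at most $u_i$. Hence $j$ prefers $i$ whenever $Y_{ij}>\theta$, and $q_j\ge1/(4K^2s)$. Summing over the segments,
\[
\tfrac12\sum_jq_j\ge\frac{\ell-1}{16K^2}\ge4\ln n .
\]
Lemma~\ref{lem:removal} completes the proof.
\end{proof}

\subsection{Closed Horizons: Proof of Proposition~\ref{prop:closed}}\label{sec:closed}

\begin{proof}
Let $z'=z-(\kappa+3)s$ be the preceding cut, or $0$ if there is none. All agents in $\Phi$ have horizon $z$. By Observation~\ref{obs:horizon}(1) and~(2), an applicant who interviews any position of $\Phi$ also has horizon $z$, and so interviews all of $\Phi$.

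Let $\mu$ be the applicant-optimal stable matching of $\T$. Call an applicant in $\Phi$ \defn{low} if his utility in $\mu$ is at most $v_z+1-\delta$. Call a position in $\Phi$ \defn{high} if her utility in $\mu$ exceeds $u_z+1-\delta$. Define the following events.
\begin{itemize}
\item $\mathcal A$: some position of horizon $z$ is a hole, and at least $s$ applicants are low.
\item $\mathcal B$: the event in Claim~\ref{claim:bounds}(2) occurs.
\item $\mathcal C$: the event in Claim~\ref{claim:bounds}(3) occurs for some applicant.
\item $\mathcal D$: some applicant of horizon $z$ is a hole, at most $7s$ positions are high, and $\mathcal C$ fails.
\end{itemize}

\pparagraph{One of the four events occurs.}
Suppose a first hole has horizon $z$. By Observation~\ref{obs:horizon}(2), the first $z$ agents on each side interview only one another. So there is a hole of index at most $z$ on each side, and both have horizon exactly $z$.

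At most $2s$ applicants of index at most $z'$ are matched to positions in $\Phi$. Indeed, if $z'$ is a position cut, then the first $z'$ positions have horizon less than $z$. They are therefore matched, and Observation~\ref{obs:horizon}(3) applies. Otherwise no applicant of index at most $z'$ interviews a position of $\Phi$. Adding the $3s$ applicants between $z'$ and $\Phi$, at most $5s$ positions of $\Phi$ have partners outside $\Phi$.

Suppose $\mathcal A$, $\mathcal B$ and $\mathcal C$ fail. Fewer than $s$ positions have low partners. If a high position is matched to an applicant in $\Phi$ who is not low, then by~\eqref{eq:flat} both noise variables of that pair exceed $1-(\kappa+1)\delta$. There are fewer than $s$ such pairs. So at most $7s$ positions are high, and $\mathcal D$ occurs.

By Claim~\ref{claim:bounds}, $\Pr(\mathcal B)+\Pr(\mathcal C)=O(n^{-3})$. It remains to bound $\mathcal A$ and $\mathcal D$.

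\pparagraph{The event $\mathcal A$.}
Fix a position $j$ of horizon $z$. If she is a hole, then $\mu_j=\mu$ by Lemma~\ref{lem:removal}. Since $v_j\ge v_z$, every applicant $m\in\Phi$ whose utility in $\mu_j$ is at most $v_z+1-\delta$ has $q_m\ge\eta$. So the probability that $j$ is a hole and at least $s$ applicants are low is at most $e^{-\eta s/2}\le n^{-4}$. Thus $\Pr(\mathcal A)\le Nn^{-4}$.

\pparagraph{The event $\mathcal D$.}
Fix an applicant $i$ of horizon $z$, and condition on all noise on pairs containing $i$. By Claim~\ref{claim:bounds}(4), except with probability $n^{-4}$ we can fix a set $W\subseteq\Phi^-$ of $r$ positions $w$ with $X_{iw}\ge0$ and $Y_{iw}>1-\delta$.

Run applicant-proposing DA, revealing the remaining noise only as needed. When an applicant $m\ne i$ is called, reveal his favorite untried position among those he interviewed, together with his utility for her. If no such position meets his threshold, reveal only that fact. Otherwise he proposes, and we reveal her noise for him.

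A proposal to a position in $\Phi$ is \defn{strong} if it comes from an applicant other than $i$ and offers her utility more than $u_z+1-\delta$. Each call is a round of the game.
\begin{itemize}
\item A round is a hit if a position in $W$ receives her first strong proposal.
\item A round is a miss if a position in $\Phi^+$ receives her first strong proposal.
\end{itemize}
Stop the game if there have been more than $7s$ misses, or if some applicant has proposed to more than $0.6|\Phi^+|$ positions of $\Phi^+$.

Suppose $\mathcal D$ occurs with $i$ as the hole. A position that receives a strong proposal is high at the end, so there are at most $7s$ misses. Since $\mathcal C$ fails, the game is never stopped. Each $w\in W$ forms an acceptable pair with $i$ and values him above $u_z+1-\delta$. By stability she ends with someone better, so she receives a strong proposal. Thus there are $r$ hits.

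The odds of the game come from the following claim, proved in the appendix.

\begin{claim}\label{claim:compare}
Suppose an applicant $m\ne i$ of horizon $z$ is called and has tried neither $w\in\Phi^-$ nor $w'\in\Phi^+$. Given the past, the probability that he proposes to $w$ is at most $B^2$ times the probability that he proposes to $w'$.
\end{claim}

Only applicants $m\neq i$ of horizon $z$ can score a hit. Since $7s\le0.1|\Phi^+|$, before the game stops there are at least $0.3|\Phi^+|=0.15\kappa s$ positions of $\Phi^+$ that $m$ has not tried and that have received no strong proposal. The probability that his proposal is strong is the same for every target in $\Phi$, because the target's noise for him is still unrevealed. Hence Lemma~\ref{lem:game} applies with
\[
\pi=\frac{B^2r}{0.15\kappa s}.
\]
As $r\le s$ and $\kappa\ge400B^2$, the probability of $r$ hits and at most $7s$ misses is at most
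\[
\binom{r+7s}{r}\pi^r\le\left(\frac{8es\pi}{r}\right)^r=\left(\frac{8eB^2}{0.15\kappa}\right)^r\le e^{-r}\le n^{-4}.
\]
A union bound over $i$ gives $\Pr(\mathcal D)\le2Nn^{-4}$, which completes the proof.
\end{proof}

\section{The Price of One Round: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We fix $H$; a randomized schedule is handled by conditioning on it. Whatever the interviews reveal, every applicant prefers positions of smaller index.

Let the positions choose in order, each taking her favorite interviewee who is still untaken, if there is one. By induction on the position, the result is the only matching that can be interim stable. Let $k_j$ be the number of untaken interviewees of $j$ at her turn. Given the past, she takes each with probability $1/k_j$. Put $k=\lfloor\frac12\log_2n\rfloor$. Call $j$ \defn{narrow} if $k_j<k$, and \defn{wide} otherwise.

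\pparagraph{Few positions can be narrow.}
Call $j$ \defn{exempt} if she has at least $n-j+1$ interviews. Apart from the last $n^{0.51}$ positions, every exempt position has more than $n^{0.51}$ interviews. So there are at most $n^{0.51}+n^{0.49}\ln^2n\le2n^{0.51}$ exempt positions.

At the turn of a position $j$ that is not exempt, some untaken applicant has not interviewed with her. Her interim utility for him is $0$, and he prefers her to any later position. They therefore block if her noise is negative for all $k_j$ untaken interviewees. Given the past, this has probability $2^{-k_j}$, which is at least $n^{-1/2}$ if $j$ is narrow.

So, except with probability at most $(1-n^{-1/2})^{n^{0.51}}=o(1)$, either the matching has a blocking pair or at most $3n^{0.51}$ positions are narrow.

\pparagraph{The wide positions miss many applicants.}
Let $\beta=1-1/k$, and let $d_i(j)$ be the number of positions after $j$ that interview applicant $i$. Let $U_j$ be the set of applicants not taken by a wide position among the first $j$, and define
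\[
Z_j=\sum_{i\in U_j}\beta^{d_i(j)} .
\]
We have $\ln\beta\ge-1/(k-1)$, and $k-1\ge0.72\ln n$ for large $n$. By convexity,
\[
Z_0\ge n\beta^{|H|/n}\ge n\exp\left(-\frac{\ln^2n}{3(k-1)}\right)\ge n^{0.53}.
\]

At step $j$, the term of each interviewee of $j$ in $U_{j-1}$ is multiplied by $1/\beta$, and then removed with probability at most $1/k$. The other terms are unchanged. Hence $(Z_j)$ is a submartingale. At most one term, of size at most $1$, is removed. So given the past, $Z_j$ lies in an interval of length $1$. By the Azuma--Hoeffding inequality, with probability $1-o(1)$,
\[
|U_n|=Z_n\ge n^{0.53}-n^{0.52}>3n^{0.51}.
\]

Each narrow position takes at most one applicant. So if both conclusions hold and at most $3n^{0.51}$ positions are narrow, some applicant is unmatched. The market is balanced, so some position is unmatched too, and these two agents block.
\end{proof}

\pparagraph{Tightness for this market.}
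Let $a=\lceil2\log_2n\rceil$ and $L=\lceil2(a+1)\ln n\rceil$, and let position $j$ interview the applicants in $[j-L,j+a]$. As long as no applicant has passed his last interview untaken, each position sees either exactly $a+1$ untaken applicants or all the untaken ones. In the first case she finds positive noise except with probability at most $n^{-2}$. In the second she blocks with nobody. An applicant is passed over $L$ times with probability at most $(1-1/(a+1))^L\le n^{-2}$. So $O(\log^2n)$ interviews per agent succeed with probability $1-O(1/n)$, and Theorem~\ref{thm:lower} has the right order for this market.

\section{Conclusion}
Under our assumption on the noise, one round of polylogarithmically many interviews suffices for all public values. The worst-case number of interviews per agent lies between orders $\log^2n$ and $\log^3n$.

The extra logarithm in the upper bound comes only from long runs of cuts on the same side. It remains open whether it can be removed. It also remains open whether Theorem~\ref{thm:upper} extends to unbounded noise.

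\begin{thebibliography}{99}
\bibitem{AC} I.~Agarwal and R.~Cole. Stable matching: choosing which proposals to make. In \emph{ICALP}, 2023.
\bibitem{AASY} M.~Allman, I.~Ashlagi, A.~Saberi, and S.~H. Yu. From signaling to interviews in random matching markets. arXiv:2501.14159, 2025.
\bibitem{ACRS} I.~Ashlagi, J.~Chen, M.~Roghani, and A.~Saberi. Stable matching with interviews. In \emph{ITCS}, 2025.
\bibitem{AKL} I.~Ashlagi, Y.~Kanoria, and J.~D. Leshno. Unbalanced random matching markets: the stark effect of competition. \emph{Journal of Political Economy}, 125(1):69--98, 2017.
\bibitem{BGR} M.~Babaioff, R.~Gil, and A.~Romm. Efficient interview scheduling for stable matching. arXiv preprint, 2026.
\bibitem{DP} D.~Dubhashi and A.~Panconesi. \emph{Concentration of Measure for the Analysis of Randomized Algorithms}. Cambridge University Press, 2009.
\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69:9--15, 1962.
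\bibitem{GI} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem{IM} N.~Immorlica and M.~Mahdian. Marriage, honesty, and stability. In \emph{SODA}, 2005.
\bibitem{KMQ} Y.~Kanoria, S.~Min, and P.~Qian. In which matching markets does the short side enjoy an advantage? In \emph{SODA}, 2021.
\bibitem{KMP} D.~E. Knuth, R.~Motwani, and B.~Pittel. Stable husbands. \emph{Random Structures and Algorithms}, 1(1):1--14, 1990.
\bibitem{LS} R.~S. Lee and M.~Schwarz. Interviewing in two-sided matching markets. \emph{RAND Journal of Economics}, 48(3), 2017.
\bibitem{Pittel} B.~Pittel. On likely solutions of a stable marriage problem. \emph{Annals of Applied Probability}, 2(2), 1992.
\bibitem{PS} A.~Potukuchi and S.~Singh. Unbalanced random matching markets with partial preferences. arXiv preprint, February 2024.
\bibitem{RCIL} B.~Rastegari, A.~Condon, N.~Immorlica, and K.~Leyton-Brown. Two-sided matching with partial information. In \emph{EC}, 2013.
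\bibitem{Wilson} L.~B. Wilson. An analysis of the stable marriage assignment algorithm. \emph{BIT}, 12:569--575, 1972.
\end{thebibliography}

\section{Appendix: Omitted Proofs}

\subsection{Large deviation inequalities}
We use the following standard bounds; see~\cite{DP}. Let $S$ be a sum of $k$ independent indicator variables.
\begin{itemize}
\item If $\mathbb ES\le\lambda$, then $\Pr(S\ge2\lambda)\le e^{-\lambda/3}$.
\item If $\mathbb ES\ge\lambda$, then $\Pr(S\le\lambda/2)\le e^{-\lambda/8}$.
\item For $t>0$, $\Pr(S\ge\mathbb ES+t)\le e^{-2t^2/k}$.
\end{itemize}
The Azuma--Hoeffding inequality concerns a submartingale $(Z_j)$ in which, given the past, each $Z_j$ lies in an interval of length $1$. It states that $\Pr(Z_k\le Z_0-t)\le e^{-2t^2/k}$ for $t>0$.

\subsection{Bounds on the Noise: Proof of Claim~\ref{claim:bounds}}

\begin{proof}
Each count is a sum of independent indicators, so it suffices to estimate its mean.

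In part (1), the mean is at most $K^2s^2/(4K^2s)=s/4$.

In part (2), a noise variable exceeds $1-(\kappa+1)\delta$ with probability at most $B(\kappa+1)\delta$. By~\eqref{eq:params}, the mean is at most $\kappa^2s^2B^2(\kappa+1)^2\delta^2\le s/2$.

In part (3), by~\eqref{eq:flat} each position counts with probability at most $\frac12+B\kappa\delta\le0.55$. The third bound, with $k=\kappa s/2$ and $t=0.05k$, gives $e^{-\kappa s/400}\le e^{-s}$.

In part (4), the mean is $\kappa s\eta/4\ge2\kappa\ln n\ge2r$. So the probability is at most $n^{-\kappa/4}\le n^{-4}$.
\end{proof}

\subsection{Comparing Two Proposals: Proof of Claim~\ref{claim:compare}}

\begin{proof}
Let $a$ be the utility of $m$ for the last position he tried, with $a=\infty$ if there is none. Let $J$ be the set of positions that he interviewed and has not tried. Given the past, his utilities for the positions in $J$ are independent, each conditioned to be less than $a$.

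He proposes only at utilities $x\in[v_z,a)$. For $j\in J\cap\Phi$, the density of the event that he proposes to $j$ at utility $x$ is
\[
\frac{f(x-v_j)}{F(x-v_j)}\,\Psi(x),\qquad\text{where}\qquad\Psi(x)=\prod_{y\in J}\frac{F(x-v_y)}{F(a-v_y)} .
\]
Here $F(x-v_j)>0$, because $x-v_j\ge-\kappa\delta>-1$ by~\eqref{eq:flat}. The factor $\Psi(x)$ does not depend on $j$.

Since $v_{w'}\ge v_w$, whenever $f(x-v_w)>0$ we have $-1<x-v_{w'}\le x-v_w\le1$. For such $x$,
\[
\frac{f(x-v_w)}{F(x-v_w)}\le\frac{B}{F(x-v_{w'})}\le B^2\,\frac{f(x-v_{w'})}{F(x-v_{w'})}.
\]
Multiplying by $\Psi(x)$ and integrating over $x$ proves the claim.
\end{proof}

\end{document}
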